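# Optimal multiplicity formulas for real and isotropic Schur roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kus and Reineke expressed the multiplicity of an indecomposable summand in a rigid representation of a Dynkin quiver as a truncated minimum of linear forms. We prove their formula for every real Schur root of every finite quiver, and determine its unique shortest form for acyclic quivers. We then pass to non-rigid summands. For every isotropic Schur root of an acyclic quiver, tame or wild, we give a formula for its multiplicity in the canonical decomposition, and prove that every term in the minimum is necessary.

## 1. Introduction

Let $Q$ be a finite quiver with vertices $1,\dots,n$ and Euler form
$$\langle a,b\rangle=\sum_i a_ib_i-\sum_{i\to j}a_ib_j .$$
Representations are finite-dimensional over an algebraically closed field $k$. A *brick* is a representation with endomorphism ring $k$, and its dimension vector is a *Schur root*. A Schur root $\alpha$ is *real* if $\langle\alpha,\alpha\rangle=1$ and *imaginary* otherwise. It is *isotropic* if $\langle\alpha,\alpha\rangle=0$.

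A general representation of dimension $d\in\mathbb N^n$ is a direct sum of bricks whose dimension vectors depend only on $d$. This is Kac's *canonical decomposition*. Let $m_\alpha(d)$ be the multiplicity of $\alpha$ in it.

Write $e\hookrightarrow a$ (respectively $a\twoheadrightarrow f$) if every representation of dimension $a$ has a subrepresentation of dimension $e$ (respectively a quotient of dimension $f$). Put $[x]_+=\max(x,0)$ and
$$\mathcal L(\alpha)=\{\langle e,-\rangle: 0\ne e\hookrightarrow\alpha\}\cup\{\langle -,f\rangle:\alpha\twoheadrightarrow f\neq0\}.$$

### Known results

Kus and Reineke [KR] proved that for Dynkin quivers
$$m_\alpha(d)=\Big[\min_{\ell\in\mathcal L(\alpha)}\ell(d)\Big]_+ . \tag{1}$$
They asked for an optimal form of (1), and suggested an extension to preprojective and preinjective dimension vectors of acyclic quivers.

Two later papers treat rigid summands over finite-dimensional algebras.

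- Arkani-Hamed, Frost, Plamondon, Salvatori and Thomas [AFPST] generalize [KR]. They express the multiplicity of a rigid indecomposable in a generic two-term complex by tropicalizing a rational function.
- Asai [As] studies a polyhedral cone around the cone of a two-term presilting complex. He labels each facet by a brick, constructed from a stability condition in that facet, and obtains a piecewise-linear projection onto the presilting cone.

Related work of Fei [Fe] describes the vertices of the Newton polytopes of rigid representations. For isotropic Schur roots, Paquette and Weyman [PW] determined the perpendicular category and the ring of semi-invariants. The canonical decomposition of any individual $d$ can be computed recursively [S2].

### Results

For a real Schur root $\alpha$, put
$$S(\alpha)=\{e\hookrightarrow\alpha:\langle e,e\rangle=\langle e,\alpha\rangle=1\},\qquad 
S^*(\alpha)=\{f:\alpha\twoheadrightarrow f,\ \langle f,f\rangle=\langle \alpha,f\rangle=1\}.$$

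**Theorem 1.** *Let $Q$ be any finite quiver, with loops and oriented cycles allowed, and let $\alpha$ be a real Schur root. Then (1) holds for all $d\in\mathbb N^n$. It remains true if the minimum is restricted to the forms $\langle e,-\rangle$ with $e\in S(\alpha)$ and $\langle-,f\rangle$ with $f\in S^*(\alpha)$.*

For acyclic $Q$, let $p_i,q_i$ be the dimension vectors of the indecomposable projective $P_i$ and injective $I_i$. Thus $\langle p_i,d\rangle=d_i=\langle d,q_i\rangle$. Let $\Lambda(\alpha)$ consist of the forms

- $\langle e,-\rangle$, for $e\in S(\alpha)\setminus\{p_1,\dots,p_n\}$;
- $\langle -,f\rangle$, for $f\in S^*(\alpha)\setminus\{q_1,\dots,q_n\}$;
- $d\mapsto d_i$, for those $i$ with both $p_i\in S(\alpha)$ and $q_i\in S^*(\alpha)$.

**Theorem 2.** *Let $Q$ be acyclic and $\alpha$ a real Schur root. Then*
$$m_\alpha(d)=\Big[\min_{\ell\in\Lambda(\alpha)}\ell(d)\Big]_+\qquad\text{for all }d\in\mathbb N^n .$$
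*Every finite set of real linear forms with this property contains $\Lambda(\alpha)$.*

For an imaginary Schur root, the right side of (1) is identically zero (see §6), so a different formula is needed. Call $d\in\mathbb N^n$ *admissible* for $\alpha$ if
$$\ell(d)\ge0\quad\text{for all }\ell\in\mathcal L(\alpha)\text{ with }\ell(\alpha)=0 .$$

**Theorem 3.** *Let $Q$ be acyclic and $\delta$ an isotropic Schur root.*

**(a)** *Among the nonzero $e\hookrightarrow\delta$ with $\langle e,\delta\rangle=0$ there is a coordinatewise least one, $\beta$. It is an isotropic Schur root.*

**(b)** *Put*
$$K(\delta)=\{e\hookrightarrow\beta:\ e\text{ and }\beta-e\text{ are real Schur roots},\ \langle e,\delta\rangle=1\}.$$
*Then $K(\delta)\neq\emptyset$, and for all $d\in\mathbb N^n$,*
$$m_\delta(d)=\begin{cases}\Big[\min\limits_{e\in K(\delta)}\langle e,d\rangle\Big]_+&\text{if $d$ is admissible for $\delta$},\\[2mm] 0&\text{otherwise.}\end{cases}$$

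**(c)** *For each $e\in K(\delta)$ there is an admissible $d$ at which this minimum is positive and attained only by $e$. No set of fewer than $|K(\delta)|$ real linear forms can replace the forms in the minimum.*

Theorem 3 is the main result. It concerns non-rigid summands, to which the formulas of [KR, AFPST, As] do not apply. Theorem 1 includes infinite-dimensional path algebras, which are also outside their setting. For real roots of acyclic quivers, piecewise-linear descriptions are available from [AFPST, As]. There our contribution is the closed numerical list of necessary terms in Theorem 2, which answers the optimality question of [KR].

In §6 we extend the isotropic formula to quivers with cycles. Optimality is asserted only for acyclic quivers, and in Theorem 3 it refers to the minimum, not to the admissibility inequalities.

## 2. Preliminaries

We write $\operatorname{Ext}=\operatorname{Ext}^1$. A representation $M$ is *rigid* if $\operatorname{Ext}(M,M)=0$, and *exceptional* if it is a rigid brick. A rigid representation has a dense orbit, so it is determined by its dimension vector. The dimension vectors of $E,F,C,R,W,Y$ are denoted $e,f,c,r,w,y$.

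The Euler form computes $\dim\operatorname{Hom}-\dim\operatorname{Ext}$. Since the category is hereditary, we have:

**(H)** If $\operatorname{Ext}(M,N)=0$, then $\operatorname{Ext}(M',N')=0$ for every subrepresentation $M'$ of $M$ and every quotient $N'$ of $N$.

Write $M\perp N$ if $\operatorname{Hom}(M,N)=\operatorname{Ext}(M,N)=0$. The categories $M^\perp$ and ${}^\perp N$ are *wide*, that is, closed under kernels, cokernels and extensions.

Vanishing of Hom or Ext is an open condition on representation spaces, which are irreducible. Let $\hom(a,b)$ and $\operatorname{ext}(a,b)$ denote the generic dimensions. Call a representation of dimension $a$ *typical* if the dimension $e$ of each of its subrepresentations satisfies $e\hookrightarrow a$. Having a subrepresentation of a given dimension is a closed condition, so typical representations form a dense open set. In particular, rigid representations are typical.

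We use the following published results.

**(F1)** [Ka] A sum $d=\alpha_1+\dots+\alpha_s$ is the canonical decomposition if and only if the $\alpha_i$ are Schur roots and $\operatorname{ext}(\alpha_i,\alpha_j)=0$ for $i\ne j$.

**(F2)** [S2, Theorems 3.3 and 5.4], [CB] The following are equivalent:

- $\operatorname{ext}(a,b)=0$;
- $a\hookrightarrow a+b$;
- $\langle e,b\rangle\ge0$ for all $e\hookrightarrow a$;
- $\langle a,f\rangle\geq0$ for all $f$ with $b\twoheadrightarrow f$.

These two facts determine all the numerical data in our theorems recursively from the Euler form. We may therefore assume $k=\mathbb C$.

**(F3)** [S2, Theorem 3.8] The canonical decomposition of $Nd$ is obtained from that of $d$ by repeating each real or isotropic summand $N$ times and multiplying each other summand by $N$. In particular, for a real or isotropic Schur root $\alpha$ we have $m_\alpha(Nd)=Nm_\alpha(d)$ and $\operatorname{ext}(\alpha,\alpha)=0$.

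**(F4)** [S2, Theorem 4.1] If $\gamma,\delta$ are imaginary Schur roots with $\operatorname{ext}(\gamma,\delta)=\operatorname{ext}(\delta,\gamma)=0$, then $\hom(\gamma,\delta)=\hom(\delta,\gamma)=0$.

**(F5)** [HR, GL, S1] Let $Q$ be acyclic. The distinct indecomposable summands of a rigid representation can be ordered into an exceptional sequence, so the matrix of the Euler form on them is unitriangular. Either perpendicular category of an exceptional sequence of length $s$ is equivalent to the category of representations of an acyclic quiver with $n-s$ vertices.

A *Kronecker pair of dimension $\beta$* is a pair $(E,F)$ of exceptional representations with
$$E\perp F,\qquad \operatorname{Hom}(F,E)=0,\qquad \dim\operatorname{Ext}(F,E)=2,\qquad e+f=\beta .$$

**(F6)** [PW]; see also [DW]. Every isotropic Schur root $\beta$ of an acyclic quiver is the dimension of a Kronecker pair.

To extract this form of the statement, assume that $Q$ is connected. By [PW] there is an exceptional sequence of length $n-2$ left perpendicular to a general representation of dimension $\beta$. Its right perpendicular category has two simple objects and contains a brick with one-dimensional self-extension space. It is therefore equivalent to the category of Kronecker representations, and its simple objects form the pair.

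### Two lemmas

Let $t_VM$ be the largest subrepresentation of $M$ having no nonzero map to $V$. Using torsion subrepresentations to find extremal inequalities is a familiar idea; compare [Fe, As].

**Lemma 4.** *Put $E=t_VM$ and $C=M/E$.*

**(a)** *If $\operatorname{Hom}(Y,V)=0$, then $\operatorname{Hom}(Y,C)=0$. If $\operatorname{Ext}(V,N)=0$, then $\operatorname{Ext}(C,N)=0$.*

**(b)** *Suppose that $M$ is a brick and $\operatorname{Ext}(M,V)=\operatorname{Ext}(V,M)=0$. Then $E\perp V$. If $E\ne0$, then $C\perp M$, $\operatorname{Hom}(E,M)=k$, and $E$ is a brick. If $M$ is not rigid, then $E\neq0$.*

*Proof.* Every nonzero subrepresentation of $C$ has a nonzero map to $V$. Taking successive kernels gives a filtration of $C$ whose factors embed in $V$. With (H), this proves (a).

In (b), $E\perp V$ follows from (H), and (a) gives $\operatorname{Ext}(C,M)=0$. Hence $E=0$ forces $M$ to be rigid. If $E\neq0$, then $\operatorname{Hom}(C,M)=0$ because $M$ is a brick. Restriction is then an isomorphism $\operatorname{End}M\to\operatorname{Hom}(E,M)$, and the latter space contains $\operatorname{End}E$. ∎

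For a Schur root $\alpha$, define
$$\Sigma(\alpha)=\{d\in\mathbb N^n:\operatorname{ext}(\alpha,d)=\operatorname{ext}(d,\alpha)=0\}
=\{d\in\mathbb N^n:\ell(d)\ge0\text{ for all }\ell\in\mathcal L(\alpha)\}.$$
The two descriptions agree by (F2). By additivity of Ext, a vector lies in $\Sigma(\alpha)$ exactly when all its canonical summands do. Hence (F1) gives
$$m_\alpha(d)>0\iff d-\alpha\in\Sigma(\alpha).\tag{2}$$

**Lemma 5.** *Let $\alpha$ be a real or isotropic Schur root, and let $\Lambda\subseteq\mathcal L(\alpha)$ consist of forms with $\ell(\alpha)=1$. Suppose that every $d\in\Sigma(\alpha)$ with $m_\alpha(d)=0$ is annihilated by some member of $\Lambda$. Put $\mu=\min_{\ell\in\Lambda}\ell$. Then $m_\alpha(d)=[\mu(d)]_+$ for admissible $d$, and $m_\alpha(d)=0$ for all other $d$.*

*Proof.* We have $\alpha\in\Sigma(\alpha)$. By (2), $m_\alpha$ vanishes outside $\Sigma(\alpha)$. This settles the cases where $d$ is not admissible or $\mu(d)<0$.

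For $d\in\Sigma(\alpha)$, write $d=m_\alpha(d)\alpha+d'$. By (F1), $d'\in\Sigma(\alpha)$ and $m_\alpha(d')=0$. Thus $\mu(d')=0$, and $\mu(d)=m_\alpha(d)$.

Finally, let $d$ be admissible with $\mu(d)\ge0$. For large $N$ we have $d+N\alpha\in\Sigma(\alpha)$, so $m_\alpha(d+N\alpha)=\mu(d)+N\ge N$. By (F1), deleting $N$ copies of $\alpha$ gives the canonical decomposition of $d$. Hence $m_\alpha(d)=\mu(d)$. ∎

## 3. Proof of Theorem 1

Let $U$ be exceptional of dimension $\alpha$. For $0\neq E\subseteq U$, (H) gives $\langle e,\alpha\rangle=\dim\operatorname{Hom}(E,U)\ge1$. The dual statement holds for quotients. Thus $\ell(\alpha)\ge1$ for all $\ell\in\mathcal L(\alpha)$, and every $d$ is admissible.

Let $d\in\Sigma(\alpha)$ with $m_\alpha(d)=0$. Choose $V$ of dimension $d$ with $\operatorname{Ext}(U,V)=\operatorname{Ext}(V,U)=0$.

Suppose that $E=t_VU$ is nonzero. Lemma 4 gives $\langle e,d\rangle=0$ and $\langle e,\alpha\rangle=1$, and shows that $E$ is a brick. The exact sequence
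$$0=\operatorname{Hom}(E,U/E)\to\operatorname{Ext}(E,E)\to\operatorname{Ext}(E,U)=0$$
shows that $E$ is rigid. So $e\in S(\alpha)$. Dually, if $U$ has a nonzero quotient receiving no nonzero map from $V$, then $\langle d,f\rangle=0$ for some $f\in S^*(\alpha)$.

One of these two cases must occur. Otherwise (H) gives $\ell(d)>0$ for all $\ell\in\mathcal L(\alpha)$. Moreover $d_i>0$ whenever $\alpha_i>0$, because the subrepresentation generated by $U_i$ has a nonzero map to $V$. Thus $Nd-\alpha\in\Sigma(\alpha)$ for large $N$. By (2) we get $m_\alpha(Nd)>0$, contradicting (F3).

Lemma 5 now proves the formula with the restricted minimum. Consequently the right side of (1) is at most $m=m_\alpha(d)$. If $m>0$, then $d-m\alpha\in\Sigma(\alpha)$, so $\ell(d)\ge m\ell(\alpha)\ge m$ for every $\ell\in\mathcal L(\alpha)$. This proves (1). ∎

## 4. Proof of Theorem 2

**The listed forms suffice.** Let $\mu$ be the restricted minimum of Theorem 1, before truncation. Suppose that $p_i\in S(\alpha)$ but $q_i\notin S^*(\alpha)$. Then $\alpha_i=1$, and a nonzero map $U\to I_i$ exists but is not surjective. Let $f$ be the dimension of its image. Its cokernel is a nonzero injective representation, so $\langle d,f\rangle<d_i$ whenever all entries of $d$ are positive.

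If also $\mu(d)>0$, Theorem 1 gives
$$\mu(d)=m_\alpha(d)\le\langle d,f\rangle<d_i .$$
Adding $\alpha$ to $d$ raises both $\mu(d)$ and $d_i$ by one. Hence $\mu(d)<d_i$ for every strictly positive integer vector $d$.

By this and the dual argument, no form omitted from $\Lambda(\alpha)$ attains the minimum at such a vector. By homogeneity and continuity, $\mu=\min_{\ell\in\Lambda(\alpha)}\ell$ on $\mathbb N^n$.

**Each listed form is necessary.** By duality it suffices to treat $\langle e,-\rangle$ with $e\in S(\alpha)$, where either $e$ is not one of the $p_i$, or $e=p_i$ and $q_i\in S^*(\alpha)$.

Choose $E\subseteq U$ of dimension $e$ and put $C=U/E$. We have $\operatorname{Ext}(E,U)=0$, so $\operatorname{Hom}(E,U)=k$. Thus $E$ is a brick, and it is exceptional since $\langle e,e\rangle=1$. Applying $\operatorname{Hom}(E,-)$ and $\operatorname{Hom}(-,U)$ to $0\to E\to U\to C\to0$ gives
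$$C\in E^\perp,\qquad \operatorname{Ext}(C,U)=0.$$
By (H), $C$ is rigid.

Let $P$ be a projective generator of $E^\perp$. We claim that $\operatorname{Ext}(P,U)=0$.

Suppose first that $E$ is not projective. Then its Auslander–Reiten translate $\tau E$ is exceptional, and the Auslander–Reiten formulas give
$$E^\perp={}^\perp(\tau E),\qquad \operatorname{Hom}(U,\tau E)=0,\qquad \operatorname{Ext}(U,\tau E)=k.$$
Take a nonsplit sequence $0\to\tau E\to G\to U\to0$. Applying $\operatorname{Hom}(-,\tau E)$ shows that $G\in E^\perp$. So $\operatorname{Ext}(P,G)=0$, and the claim follows from (H).

Suppose instead that $E=P_i$ and $q_i\in S^*(\alpha)$. A quotient of $U$ of dimension $q_i$ is exceptional, by the dual of the argument for $E$, so it is $I_i$. Since $\alpha_i=1$, the kernel $G$ of $U\to I_i$ vanishes at $i$ and lies in $E^\perp$. The claim follows from $\operatorname{Ext}(P,G)=\operatorname{Ext}(P,I_i)=0$.

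Bongartz's construction [Bo] inside $E^\perp$ now gives an exact sequence
$$0\to P\to P'\to C^{a}\to0$$
such that $T=P'\oplus C$ is rigid with $n-1$ distinct indecomposable summands. We have $\operatorname{Ext}(T,U)=0$ by the above. Also $\operatorname{Ext}(U,T)=0$, since $\operatorname{Ext}(E,T)=\operatorname{Ext}(C,T)=0$.

As $U\notin E^\perp$, the rigid representation $U\oplus T$ has $n$ distinct indecomposable summands. Their dimension vectors $\alpha,t_1,\dots,t_{n-1}$ form a basis of $\mathbb R^n$. For positive integers $x,x_j$ and $d=x\alpha+\sum x_jt_j$, (F1) gives
$$m_\alpha(d)=x=\langle e,d\rangle .$$

Suppose that $m_\alpha=[\min_{\ell\in L}\ell]_+$ with $L$ finite. By homogeneity and continuity, $\min_{\ell\in L}\ell=\langle e,-\rangle$ on the open cone spanned by this basis. Finitely many hyperplanes cannot cover that cone, so $\langle e,-\rangle\in L$. ∎

## 5. Proof of Theorem 3

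Throughout this section, $Q$ is acyclic and $\delta$ is an isotropic Schur root.

### 5.1. The root $\beta$

Following [PW], consider
$$\mathcal W=\{Y:\ Y\perp D'\text{ for a general }D'\text{ of dimension }\delta\}.$$
By openness, a single such $D'$ suffices for membership. Any finitely many objects of $\mathcal W$ lie in a common ${}^\perp D'$, so $\mathcal W$ is wide.

Call $D$ *good* if it is a typical brick of dimension $\delta$ lying in $\mathcal W$. Since $\operatorname{ext}(\delta,\delta)=\langle\delta,\delta\rangle=0$, a general representation of dimension $\delta$ is good. By (H), a subrepresentation $Y$ of a good $D$ lies in $\mathcal W$ exactly when $\langle y,\delta\rangle=0$.

For good $D$, choose a simple subobject $X$ of $D$ in $\mathcal W$, and put $R=D/X$. Part (a) of Theorem 3 is contained in the next lemma.

**Lemma 6.**

**(a)** *We have $R\perp D$, and $R$ is rigid. Every nonzero $Y\subseteq D$ with $\langle y,\delta\rangle=0$ contains $X$ and satisfies $\operatorname{Ext}(Y,D)\neq0$. Thus $\beta=\underline{\dim}\,X$ is the least vector in Theorem 3(a), and $R$ is independent of $D$ up to isomorphism.*

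**(b)** *If $\operatorname{Ext}(D,V)=\operatorname{Ext}(V,D)=0$, then $X\perp V$ and $\operatorname{Ext}(R,V)=\operatorname{Ext}(V,R)=0$.*

**(c)** *We have $\operatorname{Ext}(D,R)=0$ and $X\perp R$. Moreover, $X$ is a brick and $\langle\beta,\beta\rangle=0$.*

*Proof.* (a) Since $D$ is a brick and $X\ne0$, we have $\operatorname{Hom}(R,D)=0$. As $\langle r,\delta\rangle=0$, it follows that $R\perp D$. By (H), $R$ is rigid.

For $Y$ as stated, $\dim\operatorname{Ext}(Y,D)=\dim\operatorname{Hom}(Y,D)>0$. By (H), $Y$ does not embed in $R$. So $Y\cap X=\ker(Y\to R)$ is a nonzero subobject of $X$ in $\mathcal W$, and equals $X$. The last assertions follow because $D$ is typical and $R$ is rigid.

(b) Let $I$ be the image of a map $X\to V$. For general $D'$ of dimension $\delta$ we have $\operatorname{Hom}(X,D')=0$ and $\operatorname{Ext}(V,D')=0$. Hence $I\perp D'$, so $I\in\mathcal W$.

If $I\ne0$, simplicity of $X$ makes the map injective. This contradicts (H), since $\operatorname{Ext}(V,D)=0$ and $\operatorname{Ext}(X,D)\neq0$. Therefore $\operatorname{Hom}(X,V)=0$. The exact sequence
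$$\operatorname{Hom}(X,V)\to\operatorname{Ext}(R,V)\to\operatorname{Ext}(D,V)$$
gives $\operatorname{Ext}(R,V)=0$. The other two Ext groups vanish by (H).

(c) There is a good $D'$ with $D\perp D'$. By (a), $R$ is a quotient of $D'$, so $\operatorname{Ext}(D,R)=0$. Part (b) with $V=R$ gives $X\perp R$. Hence
$$\langle\beta,\beta\rangle=\langle\beta,\delta\rangle-\langle\beta,r\rangle=0.$$
Finally, $X$ is a brick because it is simple in $\mathcal W$. ∎

### 5.2. Kronecker pairs

Let $(E,F)$ be a Kronecker pair of dimension $\beta$. Then $\langle e,\beta\rangle=1$ and $\langle\beta,e\rangle=-1$. The representations filtered by $E$ and $F$ form a wide subcategory equivalent to the category of Kronecker representations, with $E$ the simple projective object. We use two standard families in this subcategory.

- The nonsplit extensions $0\to E\to X_\lambda\to F\to0$, for $\lambda\in\mathbb P^1$, are bricks. They satisfy $X_\lambda\perp X_\mu$ for $\lambda\neq\mu$.
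- The indecomposable preprojectives $E_j$, for $j\geq0$, have dimension $e+j\beta$, with $E_0=E$. They satisfy $\operatorname{Hom}(E_j,X_\lambda)=k$ and $\operatorname{Ext}(E_j,X_\lambda)=0$. Each $E_j$ embeds in the direct sum of any $j+1$ distinct $X_\lambda$.

The last embedding is evaluation of binary forms of degrees $j-1$ and $j$ at $j+1$ points.

**Lemma 7.** *The elements of $K(\delta)$ are exactly the vectors $e$ arising from Kronecker pairs $(E,F)$ of dimension $\beta$ in ${}^\perp R$. For such a pair, a general representation of dimension $\beta$ is isomorphic to some $X_\lambda$. Every nonempty open, isomorphism-invariant condition on representations of dimension $\beta$ holds for all but finitely many $X_\lambda$.*

*Proof.* Such a pair has $e\hookrightarrow\beta$ by (F2), and $\langle e,\delta\rangle=\langle e,\beta\rangle=1$. So $e\in K(\delta)$.

Conversely, let $e\in K(\delta)$, and let $E,F$ be exceptional of dimensions $e$ and $f=\beta-e$. By (F2), $\operatorname{Ext}(E,F)=0$. Since $e\hookrightarrow\beta$ and $X\perp R$, (H) gives $\operatorname{ext}(e,r)=0$, so $\operatorname{Ext}(E,R)=0$. The equation
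$$1=\langle e,\delta\rangle=1+\langle e,f\rangle+\langle e,r\rangle$$
now forces $E\perp F$ and $E\perp R$.

Consider pairs $(X',Y)$, where $X'$ has dimension $\beta$ and $Y\subseteq X'$ has dimension $e$. They form a vector bundle over a product of Grassmannians, hence an irreducible variety. This variety maps onto the representation space of dimension $\beta$. The conditions $Y\cong E$ and $X'/Y\cong F$ define a nonempty open subset. Thus a general $X'$ is an extension of $F$ by $E$.

A general $X'$ is also a brick in ${}^\perp R$. Hence the extension is nonsplit, $\operatorname{Hom}(F,E)=0$, and $F\perp R$. From $\langle\beta,\beta\rangle=0$ we get $\dim\operatorname{Ext}(F,E)=2$.

Finally, a nonempty invariant open set contains some $X_\lambda$, and the set of such $\lambda$ is open in $\mathbb P^1$. ∎

### 5.3. The other imaginary summands

The next lemma shows that imaginary summands other than $\delta$ contribute nothing to the forms in Theorem 3.

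**Lemma 8.** *Let $\gamma\neq\delta$ be an imaginary Schur root in $\Sigma(\delta)$. Then $\langle e,\gamma\rangle=0$ for every $e\in K(\delta)$.*

*Proof.* Since $e\hookrightarrow\beta\hookrightarrow\delta$, we have $\langle e,\gamma\rangle\ge0$. Suppose that $\langle e,\gamma\rangle>0$, and let $(E,F)$ be the corresponding Kronecker pair. Define the wide subcategory
$$\mathcal B=\{M:\ M\perp X'\text{ and }X'\perp M\text{ for general }X'\text{ of dimension }\beta\}.$$
It contains every $X_\lambda$.

*Step 1: a brick in $\mathcal B$.* By (F4), we can choose a good $D$ and a typical brick $V$ of dimension $\gamma$ with $D\perp V$ and $V\perp D$. Lemma 6 gives $X\perp V$, hence $R\perp V$, and also $\operatorname{Ext}(V,R)=0$.

Put $W=t_RV$ and $C=V/W$. By Lemma 4(b), $W$ is a nonzero brick, $W\perp R$, and $C\perp V$. Since $V$ is typical, (F2) gives $\langle w,c\rangle\ge0$. Therefore
$$\langle w,w\rangle\le\langle w,\gamma\rangle=\langle\gamma,\gamma\rangle\le0.\tag{3}$$

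Lemma 4(a) gives $\operatorname{Ext}(C,D)=0$ and $\operatorname{Hom}(X,C)=0$. Since $C$ is a quotient of $V$, we also have $\operatorname{Hom}(C,D)=0$ and $\operatorname{Ext}(X,C)=0$. Thus $C\perp D$ and $X\perp C$.

The sequence $0\to W\to V\to C\to0$ now gives $W\perp D$ and $X\perp W$. Together, $W\perp D$ and $W\perp R$ imply $W\perp X$. So $W\in\mathcal B$.

*Step 2: some $X_\lambda$ has a nonzero map to $W$.* We have $\operatorname{Hom}(E,V)\neq0$ by assumption, and $\operatorname{Hom}(E,C)=0$ by Lemma 4(a). Hence $\operatorname{Hom}(E,W)\neq0$.

The connecting map $\operatorname{Hom}(E,W)\to\operatorname{Ext}(F,W)$ of the extension $X_\lambda$ depends linearly on its class in $\operatorname{Ext}(F,E)\cong k^2$. It is bijective for general $\lambda$, because then $X_\lambda\perp W$ by Lemma 7. Its determinant is therefore a binary form of positive degree. At a zero $\lambda$ of this form, $\operatorname{Hom}(X_\lambda,W)\ne0$.

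*Step 3: $w$ is a multiple of $\beta$.* Put $(a,b)=\langle a,b\rangle+\langle b,a\rangle$. For non-isomorphic simple objects $S,S'$ of $\mathcal B$, of dimensions $s,s'$, we have
$$(s,s')=-\dim\operatorname{Ext}(S,S')-\dim\operatorname{Ext}(S',S)\le0.$$
Also $(s,\beta)=0$ for the dimension $s$ of every object of $\mathcal B$.

Let $S_1,\dots,S_h$ be the distinct composition factors of this $X_\lambda$ in $\mathcal B$, so that $\beta=\sum a_is_i$ with $a_i>0$. For any other simple object $S$, the equation $\sum a_i(s,s_i)=0$ shows that $S$ has no extensions with any $S_i$ in either direction. Consequently, an indecomposable object of $\mathcal B$ with one composition factor among the $S_i$ has all its factors among them.

By Step 2 this applies to $W$. Write $w=\sum x_ia_is_i$ with $x_i\in\mathbb Q$. Using $(s_i,\beta)=0$, we obtain
$$(w,w)=\sum_{i<j}-(s_i,s_j)\,a_ia_j\,(x_i-x_j)^2 .$$
The graph joining $i$ and $j$ when $(s_i,s_j)<0$ is connected, since $X_\lambda$ is indecomposable. By (3), all $x_i$ are equal. Thus $w=t\beta$, and $t=\langle e,w\rangle$ is a positive integer.

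*Step 4: the contradiction.* We now have $\gamma-t\delta=c-tr$. We have also shown that $(C\oplus R)\perp(V\oplus D)$. Since $C\oplus R$ is a quotient of $V\oplus D$, it is rigid.

The vector $\gamma-t\delta$ lies in the span of the dimension vectors $z$ of the indecomposable summands of $C\oplus R$. Each such $z$ satisfies $\langle z,\gamma-t\delta\rangle=0$. By (F5), the Euler form is nondegenerate on this span, so $\gamma=t\delta$. Since $\gamma$ is a Schur root, (F3) forces $t=1$. This contradicts $\gamma\neq\delta$. ∎

### 5.4. Proof of part (b)

Let $d\in\Sigma(\delta)$ with $m_\delta(d)=0$. Write $d=d_0+\sum\gamma_j$, where $d_0$ is the sum of the real canonical summands and the $\gamma_j\neq\delta$ are the imaginary ones. All these vectors lie in $\Sigma(\delta)$, and $d_0$ is the dimension of a rigid representation $T$.

Choose a good $D$ with $\operatorname{Ext}(D,T)=\operatorname{Ext}(T,D)=0$. By Lemma 6, $T\oplus R$ is rigid and $X\in{}^\perp(T\oplus R)$. By (F5), this category is equivalent to the category of representations of an acyclic quiver. The brick $X$ gives an isotropic Schur root of that quiver.

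By (F6), there is a Kronecker pair $(E,F)$ of dimension $\beta$ in ${}^\perp(T\oplus R)$. Then $e\in K(\delta)$ by Lemma 7, and $\langle e,d_0\rangle=0$. Lemma 8 gives $\langle e,\gamma_j\rangle=0$ for all $j$. Hence $\langle e,d\rangle=0$.

Taking $d=0$ shows that $K(\delta)\ne\emptyset$. The formula follows from Lemma 5. ∎

### 5.5. Proof of part (c)

**Lemma 9.** *For distinct $e,e'\in K(\delta)$, there is $d\in\Sigma(\delta)$ with $\langle e,d\rangle=0<\langle e',d\rangle$.*

*Proof.* Use primes for the objects of §5.2 attached to $e'$. Since $\langle e,e'+j\beta\rangle=\langle e,e'\rangle+j$, there is a least $j\ge0$ for which a nonzero map $\varphi:E\to E'_j$ exists.

By Lemma 7, all but finitely many $X'_\lambda$ are isomorphic to some $X_\mu$. So $E'_j$ embeds in a direct sum of representations belonging to both families. For one of them, say $X_1$, some composite $E\xrightarrow{\varphi} E'_j\to X_1$ is nonzero. The space $\operatorname{Hom}(E,X_1)$ is spanned by an injection, so $\varphi$ is injective.

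Let $C=\operatorname{coker}\varphi$. Then
$$C\in{}^\perp R,\qquad c=e'+j\beta-e,\qquad \langle\beta,c\rangle=0.$$
We have $c\neq0$: for $j=0$ because $e\ne e'$, and for $j\ge1$ because $e\le\beta$.

The restriction $\operatorname{Hom}(E'_j,X_1)\to\operatorname{Hom}(E,X_1)$ is a nonzero map of one-dimensional spaces, and $\operatorname{Ext}(E'_j,X_1)=0$. Thus $C\perp X_1$. Hence $C\perp(X_1\oplus R)$, and $C\in\mathcal W$.

Choose a good $D$ with $C\perp D$, and let $X\subseteq D$ be as in §5.1. A nonzero map $X\to C$ would be injective, since $X$ is simple in $\mathcal W$. This contradicts (H), because $\operatorname{Ext}(X,D)\ne0$. As $\langle\beta,c\rangle=0$, we conclude that $X\perp C$. In particular, $\langle e,c\rangle\geq0$ by (F2).

If $j\geq1$, minimality of $j$ gives
$$\langle e,c\rangle=\langle e,e'+(j-1)\beta\rangle\le\dim\operatorname{Hom}(E,E'_{j-1})=0.$$
If $j=0$, then $E'\subseteq X_1$ gives
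$$\langle e,c\rangle=\langle e,e'\rangle-1\le\dim\operatorname{Hom}(E,X_1)-1=0.$$
So $\langle e,c\rangle=0$ in both cases.

By Lemma 7, $\operatorname{Ext}(X'_\lambda,C)=0$ for all but finitely many $\lambda$. By (H), $\operatorname{Ext}(E'_j,C)=0$. Hence
$$\langle e',c\rangle=\langle e'+j\beta,c\rangle=\dim\operatorname{Hom}(E'_j,C)>0.$$

Put $d=c+Nr$. Since $\langle e,r\rangle=\langle e',r\rangle=0$, it remains to show that $d\in\Sigma(\delta)$ for large $N$. We have $\operatorname{ext}(d,\delta)=0$ because $C\perp D$ and $R\perp D$.

Let $y\hookrightarrow\delta$, and realize it by $Y\subseteq D$. By Lemma 6(c) and (H), $\langle y,r\rangle=\dim\operatorname{Hom}(Y,R)\ge0$. If this number is zero, then $Y\subseteq X$, so $\operatorname{Ext}(Y,C)=0$ and $\langle y,c\rangle\ge0$. There are finitely many $y$, so $\langle y,c+Nr\rangle\geq0$ for all of them once $N$ is large. By (F2), $\operatorname{ext}(\delta,d)=0$. ∎

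Fix $e\in K(\delta)$. Add $\delta$ to the sum of the vectors supplied by Lemma 9 for all $e'\ne e$. The result is a vector $d^*\in\Sigma(\delta)$ with
$$\langle e,d^*\rangle=1<\langle e',d^*\rangle\qquad(e'\neq e).$$
This proves the first assertion of (c). It also shows that the forms $\langle e,-\rangle$ have distinct restrictions to the linear span of $\Sigma(\delta)$.

Suppose that a finite set $L$ of linear forms can replace them. By homogeneity and continuity, $\min_{\ell\in L}\ell=\langle e,-\rangle$ on a neighbourhood of $d^*$ in the rational polyhedral cone spanned by $\Sigma(\delta)$. This neighbourhood has nonempty interior in the span of the cone. So some member of $L$ agrees with $\langle e,-\rangle$ on that span. Therefore $|L|\ge|K(\delta)|$. ∎

## 6. Complements and examples

**Why a different formula is needed.** Let $\alpha$ be an imaginary Schur root, and suppose the right side of (1) is positive at $d$. Then $d\in\Sigma(\alpha)$. Lemma 4(b), applied to general representations of dimensions $\alpha$ and $d$, gives $0\ne e\hookrightarrow\alpha$ with $\langle e,d\rangle=0$. This is a contradiction, so that expression vanishes identically.

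Moreover, in Theorem 3 the nonzero function $m_\delta$ is supported on the hyperplane $\langle\beta,-\rangle=0$, by Lemma 6(b). It is therefore not the restriction of any continuous, positively homogeneous function. The case distinction cannot be absorbed into a minimum or a difference of minima of linear forms.

**Oriented cycles.** Given any finite $Q$, form the acyclic quiver $\widehat Q$ with vertices $i',i''$, an arrow $i'\to i''$ for each $i$, and an arrow $i'\to j''$ for each arrow $i\to j$. Put $\widehat d=(d,d)$; this map preserves the Euler form.

In this standard construction, the representations on which the distinguished arrows $i'\to i''$ are invertible form a category equivalent to that of $Q$. They are closed under summands and form a dense open set in dimension $\widehat d$. Hence $m_\delta(d)=m_{\widehat\delta}(\widehat d)$. Theorem 3(b) for $\widehat Q$ thus gives a formula for every isotropic Schur root of every finite quiver.

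**The remaining Schur roots.** If $\langle\alpha,\alpha\rangle<0$, then $m_\alpha(d)\le1$ by (F1). By (2), it equals $1$ exactly when $d\geq\alpha$ and $\ell(d)\ge\ell(\alpha)$ for all $\ell\in\mathcal L(\alpha)$. This is immediate from the results of Kac and Schofield. Together with the formulas above, it gives the entire canonical decomposition for every finite quiver.

**Type $A_n$.** For $e\hookrightarrow\alpha$, both $\langle e,e\rangle$ and $\langle e,\alpha\rangle$ count the connected components of the support of $e$. So $S(\alpha)$ consists of the successor-closed subintervals of the support of $\alpha$, and $S^*(\alpha)$ of the predecessor-closed ones. The optimal formula has at most $n(n+1)$ terms. For the highest root in the alternating orientation, (1) has at least $2^{\lfloor n/2\rfloor}-1$ terms.

**Euclidean quivers.** Let $\delta$ be the null root of an acyclic Euclidean quiver. A general representation of dimension $\delta$ is simple regular. Hence $\beta=\delta$, and admissibility means $\langle\delta,d\rangle=0$.

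A positive real root $e\le\delta$ with $\langle e,\delta\rangle=1$ is preprojective, and $\delta-e$ is preinjective. So $\operatorname{ext}(e,\delta-e)=0$, and $K(\delta)$ consists of exactly these roots. For the four subspace quiver with central vertex $0$, we obtain
$$m_\delta(d)=\Big[\min_{1\le i\le4}\{d_i,\ d_0-d_i\}\Big]_+\quad\text{if }d_1+d_2+d_3+d_4=2d_0,$$
and $m_\delta(d)=0$ otherwise. All eight terms are necessary.

**A wild example with $\beta\neq\delta$.** Take arrows $1\to2$, $2\to3$, $1\to3$, $4\to2$, and $\delta=(1,2,1,1)$. Here $\beta=(1,1,1,0)$ and $K(\delta)=\{(0,0,1,0)\}$. The admissibility conditions come from the subdimension vectors $\beta,\delta$ and the quotient vectors $(1,1,1,1),\delta$. They give
$$m_\delta(d)=d_3\quad\text{if }d_1=d_3\le d_4\text{ and }d_2\ge d_3+d_4,$$
and $m_\delta(d)=0$ otherwise.
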